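\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\LI}{\Lambda^{\otimes I}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\Nd}{N_\bullet}
\newcommand{\Mac}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sx}{\mathsf{X}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\Ju}{{\underline{J}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{ex}{Example}

\numberwithin{equation}{section}

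\begin{document}

\title[The wreath Macdonald difference equations]{An elementary proof of the wreath Macdonald difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the difference operators of Orr and Shimozono are diagonalized by the wreath Macdonald $P$-polynomials, using only partial fractions, Cauchy's formula and the bialternant formula for Schur polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Wreath Macdonald polynomials} were defined by Haiman \cite{Hai}, for a cyclic group $\Gamma$ of order $r$, by two opposite triangularity conditions. Orr and Shimozono \cite{OS} wrote down first-order $q$-difference operators $\Mac^{(i)}$, $i\in\Z/r\Z$, and announced that these polynomials are their eigenfunctions.

The only earlier proof known to us is that of Orr, Shimozono and Wen \cite{OSW}. It starts from Wen's theorem \cite{Wen} that wreath Macdonald polynomials diagonalize the horizontal Heisenberg subalgebra of a quantum toroidal algebra. It also needs Miki's automorphism, Negu\c{t}'s shuffle algebra, and Tsymbaliuk's comparison of the Fock and vertex representations. Wen's theorem is proved for $r\ge3$, and for $r=2$ the resulting eigenoperator formulas are described as expected in \cite[\S1.2]{RW}.

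In this note we deduce the eigenvalue equations (Theorem~\ref{T:main}) directly from Haiman's definition, for all $r\ge2$. We show that $\Mac^{(i)}$ is triangular on tensor Schur polynomials and that it comes from a constant term operator on symmetric functions. A visible symmetry of the constant term converts one of Haiman's conditions into the other, and this finishes the proof. No quantum algebra or geometry enters, and the only results we quote are textbook facts on partitions and Schur functions. Even the existence of the polynomials, first proved in \cite{BF} and again in \cite{Wen}, follows from the argument (\S\ref{SS:exist}). We also restore a constant factor which is missing from the statement in \cite{OS}; see Remark~\ref{R:scalar}.

Several ingredients are borrowed. Up to conventions, the constant term operators \eqref{E:E} are those obtained from the toroidal algebra in \cite{OSW,OS2,RW}, and the idea of reaching $\Mac^{(i)}$ from them by residues is due to \cite{OS,OSW}. Viewing Haiman's definition as an intersection of two subspaces is also the starting point of \cite{Wen}. For the symmetries of that definition, see \cite[\S3.5]{OS2}. Our contribution is the direct proof of triangularity, its combination with the symmetry, and a short evaluation of the residues.

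\section{Macdonald polynomials}

Our model is the following argument for $r=1$, which we recall only as a guide. Macdonald's operator
\[
\sum_{k=1}^N\prod_{l\ne k}\frac{tx_k-x_l}{x_k-x_l}\,\sT_{q,x_k},\qquad \sT_{q,x_k}:x_k\mapsto qx_k,
\]
is triangular for the dominance order, as one sees after multiplying by the Vandermonde determinant \cite[VI.3]{Mac}. After a plethystic change of variables and a renormalization, it becomes the constant term of a vertex operator which is symmetric in $q$ and $t$ \cite{GH}. This symmetry exchanges the two triangularity conditions which characterize the modified Macdonald functions; see \cite{Hai:geom}. An operator which respects both conditions is diagonal on these functions.

\section{Wreath Macdonald polynomials}

Fix $r\ge2$ and let $I=\Z/r\Z$. When a vertex $j\in I$ is used as an integer, we take $0\le j\le r-1$. Let $\La$ be the ring of symmetric functions over $\K=\Q(q,t)$. The algebra $\LI$ is freely generated by the power sums $p_d[X^{(j)}]$ for $d\ge1$ and $j\in I$. Our conventions are those of \cite{OS}.

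\subsection{Cores and quotients}
The facts recalled here can be found in \cite[\S2.7]{JK} and \cite[I.1, Example 8]{Mac}. For a partition $\la$, let $m_j=m_j(\la)$ count the boxes $(a,b)$, $0\le a<\la_{b+1}$, of residue $b-a\equiv j \pmod r$. The $r$-core of $\la$ is recorded by the element $\gamma=\sum_j m_j\alpha_j$ of the root lattice $Q=\bigoplus_{j\in I}\Z\alpha_j/\Z\sum_j\alpha_j$. Write $\Y^\gamma$ for the set of partitions with a given $\gamma$, and put
\[
\gamma_j=\langle\alpha_j^\vee,\gamma\rangle=2m_j-m_{j-1}-m_{j+1}.
\]
We write $\mu\unlhd\la$ if $\mu$ and $\la$ have the same core and size and $\la$ dominates $\mu$, and $\mu\lhd\la$ if also $\mu\ne\la$.

Let $N\ge\ell(\la)$ be a multiple of $r$, and set $\beta_k(\la)=\la_k+N-k$ for $1\le k\le N$. Say that row $k$ \textit{lies at vertex} $j$ if $k-1-\la_k\equiv j$, that is, if $\beta_k(\la)\equiv r-1-j$. The number of rows $k\le N$ at vertex $j$ is
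\begin{equation}\label{E:count}
n_j=N/r+m_{j+1}-m_j,
\end{equation}
because adding a box of residue $j$ moves one row from vertex $j$ to vertex $j-1$. Define a partition $\la^{(j)}$ by writing the $\beta_k(\la)$ for these rows, in decreasing order, as
\begin{equation}\label{E:beta}
r\bigl(\la^{(j)}_l+n_j-l\bigr)+r-1-j,\qquad 1\le l\le n_j.
\end{equation}
The tuple $(\la^{(0)},\dotsc,\la^{(r-1)})$ is the reversed $r$-quotient of $\la$. It does not depend on $N$, and it gives a bijection from $\Y^\gamma$ to $r$-tuples of partitions. Hence the functions
\[
s_\la=\prod_{j\in I}s_{\la^{(j)}}[X^{(j)}],\qquad \la\in\Y^\gamma,
\]
form a basis of $\LI$. The size of $\la$ exceeds that of its core by $r\deg s_\la$.

Transposition $\la\mapsto\la'$ reverses $\unlhd$, and
\begin{equation}\label{E:transpose}
m_j(\la')=m_{-j}(\la),\qquad (\la')^{(j)}=(\la^{(-1-j)})'.
\end{equation}
The second identity holds because $b\mapsto-1-b$ maps $\{\la'_k-k\}_{k\ge1}$ onto the complement of $\{\la_k-k\}_{k\ge1}$ in $\Z$ \cite[I.(1.7)]{Mac}.

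\subsection{Definition of wreath Macdonald polynomials}
For a scalar $a$ which is not a root of unity, let $\Phi_a$ be the algebra automorphism of $\LI$ given by
\[
\Phi_a\,p_d[X^{(j)}]=p_d[X^{(j)}]-a^d\,p_d[X^{(j-1)}].
\]
The theorem concerns the polynomials of \cite{OS} with $q$ inverted, so we abbreviate $H_\la=\tH^\Gamma_\la(q^{-1},t)$ and $P_\la=P^\Gamma_\la(q^{-1},t)$. With $u=t^{-1}$, Haiman's conditions read
\begin{equation}\label{E:H}
\Phi_{u}H_\la\in\K^\times s_\la+\sum_{\mu\lhd\la}\K s_\mu,\qquad
\Phi_{1/q}H_\la\in\K^\times s_\la+\sum_{\mu\rhd\la}\K s_\mu.
\end{equation}
One normalizes $H_\la$ so that the tensor Schur function $s_{(n)}[X^{(0)}]$, $n=\deg s_\la$, has coefficient $1$. The function $P_\la$ is $\Phi_uH_\la$ divided by its coefficient of $s_\la$.

Let $V^-_\la$ and $V^+_\la$ be the spans of the $s_\mu$ with $\mu\unlhd\la$ and with $\mu\unrhd\la$, respectively. By \eqref{E:H}, the $H_\mu$ for $\mu\in\Y^\gamma$ form a basis of $\LI$. Those with $\mu\unlhd\la$ span $\Phi_u^{-1}V_\la^-$, and those with $\mu\unrhd\la$ span $\Phi_{1/q}^{-1}V_\la^+$. Therefore
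\begin{equation}\label{E:line}
\Phi_u^{-1}V^-_\la\,\cap\,\Phi_{1/q}^{-1}V^+_\la=\K H_\la.
\end{equation}

\section{Wreath Macdonald difference operators}

\subsection{Finitely many variables}
Given $\Nd\in(\Z_{\ge0})^I$, put $N=\sum_jN_j$. Let $\La_{\Nd}$ be the ring of polynomials in the $x^{(j)}_l$ ($j\in I$, $1\le l\le N_j$) which are symmetric in the variables at each vertex. Let $\pi:\LI\to\La_{\Nd}$ be the surjection $p_d[X^{(j)}]\mapsto\sum_l(x^{(j)}_l)^d$.

The vector $\Nd$ is \textit{$\gamma$-compatible} if $N_j-N_{j-1}=-\gamma_j$ for all $j$. This says that the integer $N_j-m_{j+1}+m_j$ is independent of $j$. Equivalently, $r$ divides $N$ and $N_j=N/r+m_{j+1}-m_j$. In this case, for $\la\in\Y^\gamma$,
\begin{equation}\label{E:basis}
\text{the $\pi s_\la$ with $\ell(\la)\le N$ form a basis of $\La_{\Nd}$, and the other $\pi s_\la$ vanish.}
\end{equation}
Indeed, if $\ell(\la)\le N$ then $n_j=N_j$ by \eqref{E:count}, so $\ell(\la^{(j)})\le N_j$ for all $j$. Conversely, any $r$-tuple obeying these bounds is the reversed quotient of a partition of length at most $N$, defined by \eqref{E:beta} with $n_j=N_j$. That partition lies in $\Y^\gamma$ by \eqref{E:count}.

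\subsection{Difference operators}
A \textit{selection} $\Ju=(J,\sk)$ consists of a nonempty set $J\subset I$ and one variable $x^{(j)}_{\sk(j)}$ for each $j\in J$. It determines quantities $\sx_j$, written $\sx^{(j)}_\Ju$ in \cite{OS}, by
\begin{equation}\label{E:X}
\sx_j=x^{(j)}_{\sk(j)}\quad(j\in J),\qquad \sx_j=q\sx_{j+1}\quad(j\notin J).
\end{equation}
Let $\sT_\Ju$ be the simultaneous substitution $\sx_j\mapsto q\sx_{j+1}$ for $j\in J$. It permutes the selected variables and rescales them by powers of $q$. The symbol $\prod'$ denotes a product over all variables $x^{(j)}_l$, at all vertices, which are not selected.

\begin{dfn}[\cite{OS}]
For $i\in I$, let $\Mac^{(i)}=\sum_{\Ju:\,i-1\in J}(-1)^{|J|}\sA^{(i)}_\Ju\,\sT_\Ju$, where
\[
\sA^{(i)}_\Ju=\frac{\sx_i}{\sx_0}\,
\prod_{j\in I}\frac{\sx_j}{\sx_j-t\sx_{j+1}}
\prod_{j\in J\setminus\{i-1\}}\frac{\sx_{j+1}}{\sx_{j+1}-q^{-1}\sx_j}\cdot
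\frac{\prod_{j\in I}\prod_{l=1}^{N_j}(t\sx_{j+1}-x^{(j)}_l)}{\prod_{j\in J}\sx_j\cdot\prod'(\sx_j-x^{(j)}_l)}.
\]
\end{dfn}

For $j\notin J$, the factor $\sx_j/(\sx_j-t\sx_{j+1})$ equals $(1-t/q)^{-1}$. For $j\in J$, it combines with $(t\sx_{j+1}-\sx_j)/\sx_j$ from the last fraction to give $-1$. Thus
\begin{equation}\label{E:D}
\begin{gathered}
\sD^{(i)}:=(1-t/q)^{r-1}\,\Mac^{(i)}=\sum_{\Ju:\,i-1\in J}\sC_\Ju\,\sT_\Ju,\\
\sC_\Ju=\frac{\sx_i}{\sx_0}\prod_{j\in J\setminus\{i-1\}}\frac{(q-t)\sx_{j+1}}{q\sx_{j+1}-\sx_j}\cdot
{\prod}'\,\frac{t\sx_{j+1}-x^{(j)}_l}{\sx_j-x^{(j)}_l}.
\end{gathered}
\end{equation}

\begin{thm}\label{T:main}
Let $\gamma\in Q$ and $\la\in\Y^\gamma$, and let $\Nd\in(\Z_{\ge0})^I$ be $\gamma$-compatible. For every $i\in I$,
\[
\sD^{(i)}\,\pi P_\la=e^{(i)}_\la\,\pi P_\la,\qquad\text{where}\quad
e^{(i)}_\la=\sum_{\substack{1\le k\le N\\ k-\la_k\equiv i}}q^{\la_k}t^{N-k}.
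\]
\end{thm}

\begin{rem}\label{R:scalar}
In \cite{OS} this equation is printed with $\Mac^{(i)}$ in place of $\sD^{(i)}$. The example below shows that the constant $(1-t/q)^{r-1}$ cannot be left out, even for $\la=\varnothing$. It is the only change we make to the statement.
\end{rem}

\begin{ex}
Let $r=2$, $\gamma=0$ and $\Nd=(1,1)$, and write $x=x^{(0)}_1$, $y=x^{(1)}_1$. Then
\[
\sD^{(0)}f(x,y)=\frac{ty-x}{qy-x}\,f(x,q^2y)+\frac{(q-t)y}{qy-x}\,f(qy,qx).
\]
The polynomials $\pi P_\varnothing=1$, $\pi P_{(1,1)}=y$ and $\pi P_{(2)}=x+\frac{q-t}{1-qt}\,y$ have eigenvalues $1$, $qt$ and $1$, as the theorem predicts. In particular $\Mac^{(0)}1=q/(q-t)$, whereas $e^{(0)}_\varnothing=1$.
\end{ex}

\section{The proof}

We embed $\K$ in $\C$ by choosing algebraically independent real numbers $0<q<1<t$, and extend scalars to $\C$. Both $q$ and $u=t^{-1}$ lie in $(0,1)$, so whatever we prove also holds with $q$ and $u$ exchanged. In \S\ref{SS:CT} and \S\ref{SS:tri}, $\Nd$ is any $\gamma$-compatible vector. We represent the index $i$ by an integer $1\le i\le r$, so that $0\le i-1\le r-1$.

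\subsection{A constant term formula}\label{SS:CT}
Introduce variables $z_j$ for $j\in I$, and put $\Omega_j=\exp\sum_{d\ge1}p_d[X^{(j)}]z_j^{-d}/d$. Let $\tau:\LI\to\LI[z_0,\dotsc,z_{r-1}]$ be the algebra map
\[
\tau\,p_d[X^{(j)}]=p_d[X^{(j)}]-z_j^d-(quz_j)^d+(qz_{j+1})^d+(uz_{j-1})^d.
\]
Define $\sE_i=\sE_i(\gamma;q,u)$ on $h\in\LI$ by
\begin{equation}\label{E:E}
\sE_i\,h=\oint\frac{z_i}{z_0}\;\tau(h)\prod_{j\in I}\frac{z_j^{\gamma_j}\,\Omega_j}{(1-qz_{j+1}/z_j)(1-uz_{j-1}/z_j)}\,\frac{dz_j}{z_j}.
\end{equation}
Here $\oint$ is $(2\pi\sqrt{-1})^{-r}$ times the integral over the torus $|z_j|=1$, applied to the coefficient of each tensor Schur function. Since $\sum_j\gamma_j=0$, rotating all the $z_j$ by a common phase shows that $\sE_i$ is a degree-preserving operator on $\LI$.

\begin{lem}\label{L:CT}
There is a scalar $c_i$ such that
\[
(\sD^{(i)}+c_i)\,\pi\,\Phi_u=(t-q)^{r-1}t^{N-r}\;\pi\,\Phi_u\,(\sE_{i-1}-q\sE_i).
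\]
In particular, $\sD^{(i)}$ maps $\La_{\Nd}$ to itself and preserves degree.
\end{lem}

\begin{proof}
Apply both sides to $h\in\LI$, and put $f=\Phi_uh$. The results are rational in the $x^{(j)}_l$, so we may take these to be distinct complex numbers with $q<|x^{(j)}_l|<1$. Let $g(z)$ be the polynomial obtained from $f$ by the substitution
\[
p_d[X^{(j)}]\mapsto\sum_l(x^{(j)}_l)^d-z_j^d+(qz_{j+1})^d.
\]
Checking on power sums, we find
\begin{equation}\label{E:g}
\pi\Phi_u\tau(h)=g(z),\qquad g(0)=\pi f,\qquad g(\sx_0,\dotsc,\sx_{r-1})=\sT_\Ju\,\pi f.
\end{equation}
Since $\gamma_j=N_{j-1}-N_j$, we also have
\[
\pi\Phi_u\prod_jz_j^{\gamma_j}\Omega_j=t^{-N}\prod_j\prod_{l=1}^{N_j}\frac{tz_{j+1}-x^{(j)}_l}{z_j-x^{(j)}_l},
\]
with uniform convergence on the torus. The right side of the lemma, applied to $h$, is therefore
\[
\oint g(z)\,\frac{(t-q)^{r-1}\,z_1\dotsm z_{r-1}}{\prod_{j\ne i-1}(z_j-qz_{j+1})}
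\prod_j\Biggl(\frac{1}{tz_{j+1}-z_j}\prod_{l=1}^{N_j}\frac{tz_{j+1}-x^{(j)}_l}{z_j-x^{(j)}_l}\Biggr)dz_j.
\]
Distributing the numerator among the factors, we write this as $\oint g(z)\prod_jR_j\,dz_j$, where
\[
R_j=\frac{\rho_j}{tz_{j+1}-z_j}\prod_{l=1}^{N_j}\frac{tz_{j+1}-x^{(j)}_l}{z_j-x^{(j)}_l},\qquad
\rho_{i-1}=1,\qquad
\rho_j=\theta_j\,\frac{(q-t)z_{j+1}}{qz_{j+1}-z_j}\quad(j\ne i-1),
\]
with $\theta_j=1$ for $j<i$ and $\theta_j=z_j/z_{j+1}$ for $j\ge i$. Note that $\prod_j\theta_j=z_i/z_0$.

As a function of $z_j$, the factor $R_j$ has simple poles and vanishes at infinity. Its partial fraction expansion is
\begin{equation}\label{E:PF}
R_j=G_j+\frac{\epsilon_j}{tz_{j+1}-z_j},\qquad G_j=\sum_p\frac{\operatorname{Res}_{z_j=p}R_j}{z_j-p},
\end{equation}
where $\epsilon_j=\rho_j|_{z_j=tz_{j+1}}\in\{1,t\}$. The pole $p$ runs over the $x^{(j)}_k$ and, if $j\ne i-1$, also $qz_{j+1}$. The residues at these poles are the values at $z_j=p$ of
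\begin{equation}\label{E:res}
\rho_j\prod_{l\ne k}\frac{tz_{j+1}-x^{(j)}_l}{z_j-x^{(j)}_l}\quad(p=x^{(j)}_k),\qquad
\theta_j\prod_{l}\frac{tz_{j+1}-x^{(j)}_l}{z_j-x^{(j)}_l}\quad(p=qz_{j+1}).
\end{equation}
They are functions of $z_{j+1}$ with poles only at the points $x^{(j)}_l/q$, which lie outside the unit circle. Hence $G_j$ is holomorphic on $|z_{j+1}|\le1$ when $|z_j|=1$. Now expand $\prod_jR_j$ by \eqref{E:PF}. There are three kinds of terms.

\emph{Both summands of \eqref{E:PF} occur.} Since $I$ is a cycle, there is a $j$ for which the term contains both $G_{j-1}$ and $\epsilon_j/(tz_{j+1}-z_j)$. These two factors and $g$ are the only ones involving $z_j$, and all three are holomorphic on $|z_j|\le1$. The integral vanishes.

\emph{No $G_j$ occurs.} The form $\prod_j\epsilon_j\,dz_j/(tz_{j+1}-z_j)$ is invariant under a common rotation of the $z_j$, so only the constant term of $g$ contributes. The integral is $c_i\,\pi f$, with $c_i$ independent of $f$ and of the $x^{(j)}_l$.

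\emph{Only the $G_j$ occur.} Choosing one pole $p$ in each $G_j$ amounts to choosing a selection $\Ju$ with $i-1\in J$, where $j\notin J$ means that $p=qz_{j+1}$. Integrate in the order $z_{i-1},z_{i-2},\dotsc,z_{i-r}$. At the step for $z_j$, the only pole in the unit disc is that of $1/(z_j-p)$, and by \eqref{E:X} it lies at $z_j=\sx_j$. So the integral is the value at $z=(\sx_0,\dotsc,\sx_{r-1})$ of $g$ times the product of the expressions \eqref{E:res}. By \eqref{E:D} and \eqref{E:g}, this is $\sC_\Ju\sT_\Ju\,\pi f$. The sum over $\Ju$ is $\sD^{(i)}\pi f$.
\end{proof}

\subsection{Triangularity}\label{SS:tri}

\begin{lem}\label{L:tri}
If $\la\in\Y^\gamma$ and $\ell(\la)\le N$, then $\sD^{(i)}\pi s_\la\in e^{(i)}_\la\,\pi s_\la+\sum_{\mu\lhd\la}\C\,\pi s_\mu$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:CT} and \eqref{E:basis}, we can write $\sD^{(i)}\pi s_\la=\sum_\mu d_\mu\,\pi s_\mu$, summed over $\mu\in\Y^\gamma$ with $|\mu|=|\la|$ and $\ell(\mu)\le N$. Take the variables to be positive reals, so that they have positive $r$-th roots, and put
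\[
W=\prod_{j=0}^{r-1}\Biggl(\prod_l(x^{(j)}_l)^{(r-1-j)/r}\prod_{k<l}(x^{(j)}_k-x^{(j)}_l)\Biggr).
\]
For $\nu\in\Y^\gamma$ with $\ell(\nu)\le N$, the bialternant formula and \eqref{E:beta} give
\[
a_\nu:=W\,\pi s_\nu=\prod_j\det\Bigl((x^{(j)}_l)^{\beta_k(\nu)/r}\Bigr)_{k,l},
\]
where in the $j$-th determinant $k$ runs over the rows of $\nu$ at vertex $j$.

Fix $\mu$. Name the $r$-th roots of the variables $y_1,\dotsc,y_N$, by setting $y_k=(x^{(j)}_l)^{1/r}$ when $k$ is the $l$-th row of $\mu$ at vertex $j$. The exponent of each monomial of $a_\nu$ is a rearrangement of $\beta(\nu)$, and $y^{\beta(\mu)}$ has coefficient $\delta_{\mu\nu}$ in $a_\nu$. Hence $d_\mu$ is the coefficient of $y^{\beta(\mu)}$ in
\begin{equation}\label{E:conj}
W\,\sD^{(i)}\pi s_\la=\sum_{\Ju:\,i-1\in J}\sB_\Ju\;\sT_\Ju a_\la,\qquad \sB_\Ju=\sC_\Ju\,\frac{W}{\sT_\Ju W}.
\end{equation}

To compute $\sB_\Ju$, put $v_j=(\sx_j/q\sx_{j+1})^{1/r}$. Then $v_j=1$ for $j\notin J$, and $\prod_jv_j=q^{-1}$. So
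\[
\frac{W}{\sT_\Ju W}=\prod_jv_j^{r-1-j}\cdot{\prod}'\,\frac{\sx_j-x^{(j)}_l}{q\sx_{j+1}-x^{(j)}_l},\qquad
\frac{\sx_i}{\sx_0}=q^{-i}\prod_{j<i}v_j^{-r}=\prod_jv_j^{\,i}\,\prod_{j<i}v_j^{-r}.
\]
In the product of these two expressions, the exponent $b_j$ of $v_j$ is the remainder of $i-1-j$ modulo $r$. Thus
\begin{equation}\label{E:B}
\sB_\Ju=\prod_{j\in J\setminus\{i-1\}}\frac{(1-t/q)\,v_j^{b_j}}{1-v_j^r}\cdot
{\prod}'\,\frac{t\sx_{j+1}-x^{(j)}_l}{q\sx_{j+1}-x^{(j)}_l},\qquad 0<b_j<r.
\end{equation}

Every factor of \eqref{E:B} expands as a power series in $y_2/y_1,\dotsc,y_N/y_{N-1}$. In the first product, $v_j$ is a constant times a ratio of two different $y$'s. The function $v^{b_j}/(1-v^r)$ vanishes at both $v=0$ and $v=\infty$, so these factors have constant term $0$. In the second product, $\sx_{j+1}$ is a constant times some $y_k^r$, and $x^{(j)}_l=y_m^r$ with $m\ne k$. The constant term of such a factor is $t/q$ if $m>k$, and $1$ if $m<k$.

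The substitution $\sT_\Ju$ permutes and rescales the $y_k$, so the exponents in $\sT_\Ju a_\la$ are still rearrangements of $\beta(\la)$. Their partial sums are at most those of the decreasing sequence $\beta(\la)$. Multiplication by $y_{k+1}/y_k$ lowers one partial sum and fixes the others. Hence $y^{\beta(\mu)}$ can occur in \eqref{E:conj} only if $\mu\unlhd\la$, and when $\mu=\la$ only the constant terms of the $\sB_\Ju$ contribute.

Let $\mu=\la$. The constant term of $\sB_\Ju$ vanishes unless $J=\{i-1\}$. In that case the selected variable is $y_k^r$ for a row $k$ at vertex $i-1$, which means $k-\la_k\equiv i$. The constant term is $(t/q)^{N-k}$, and $\sT_\Ju$ is the substitution $y_k\mapsto qy_k$. Therefore
\[
d_\la=\sum_{\substack{1\le k\le N\\k-\la_k\equiv i}}(t/q)^{N-k}\,q^{\la_k+N-k}=e^{(i)}_\la.\qedhere
\]
\end{proof}

\subsection{Symmetry}

\begin{lem}\label{L:flags}
For $\la\in\Y^\gamma$, each $\sE_i(\gamma;q,u)$ preserves both $\Phi_u^{-1}V^-_\la$ and $\Phi_{1/q}^{-1}V^+_\la$.
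\end{lem}

\begin{proof}
Choose a $\gamma$-compatible $\Nd$ with $N\ge|\la|$. By \eqref{E:basis}, $\pi$ is injective in degree $n=\deg s_\la$. Lemmas~\ref{L:CT} and~\ref{L:tri} then show that every $\sE_{i-1}-q\sE_i$ preserves $\Phi_u^{-1}V^-_\la$. So does every $\sE_i$, because
\[
(1-q^r)\,\sE_i=\sum_{m=0}^{r-1}q^m(\sE_{i+m}-q\sE_{i+m+1}).
\]

For the second space, define algebra involutions of $\LI$ by
\[
\iota\,p_d[X^{(j)}]=p_d[X^{(-j)}],\qquad \omega\,p_d[X^{(j)}]=-p_d[X^{(-1-j)}].
\]
Let $\gamma'\in Q$ record the core of $\la'$, so that $\gamma'_j=\gamma_{-j}$ by \eqref{E:transpose}. Renaming $z_j$ as $z_{-j}$ in \eqref{E:E} gives
\[
\iota\,\sE_i(\gamma;q,u)\,\iota=\sE_{-i}(\gamma';u,q).
\]
By the first paragraph, with $q$ and $u$ exchanged, the right side preserves $\Phi_q^{-1}V^-_{\la'}$. Hence $\sE_i(\gamma;q,u)$ preserves $(\Phi_q\iota)^{-1}V^-_{\la'}$.

It remains to identify this space. Both $\Phi_q\iota$ and $q^d\omega\Phi_{1/q}$ send $p_d[X^{(j)}]$ to $p_d[X^{(-j)}]-q^dp_d[X^{(-1-j)}]$, so $\Phi_q\iota=q^n\omega\Phi_{1/q}$ in degree $n$. The identity $s_\nu[-X]=(-1)^{|\nu|}s_{\nu'}[X]$ for ordinary Schur functions and \eqref{E:transpose} give $\omega s_{\mu'}=\pm s_\mu$, so $\omega V^-_{\la'}=V^+_\la$. Thus $(\Phi_q\iota)^{-1}V^-_{\la'}=\Phi_{1/q}^{-1}V^+_\la$.
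\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:flags} and \eqref{E:line}, $H_\la$ is an eigenvector of every $\sE_i$. By Lemma~\ref{L:CT}, applied to the given $\Nd$, we have $\sD^{(i)}\pi P_\la=e\,\pi P_\la$ for some scalar $e$. If $\ell(\la)\le N$, comparing coefficients of $\pi s_\la$ with the help of Lemma~\ref{L:tri} gives $e=e^{(i)}_\la$. If $\ell(\la)>N$, then every $\mu\unlhd\la$ has $\ell(\mu)>N$. In that case $\pi P_\la=0$ by \eqref{E:basis}, and the equation holds trivially.
\end{proof}

\subsection{Existence}\label{SS:exist}
The statement of Theorem~\ref{T:main} presupposes that the $H_\la$ exist. The three lemmas did not use this, and they imply it as follows.

Fix $\gamma$ and the degree $n$, and refine $\unlhd$ to a total order $\preceq$. The matrix of $\Phi_{1/q}\Phi_u^{-1}$ in the basis $\{s_\la\}$ has entries in $\K$ and specializes to the identity at $q=t$. Gaussian elimination over $\K$ therefore gives a basis $\{H_\la\}$ which satisfies \eqref{E:H} for the order $\preceq$ and specializes to $\{\Phi_u^{-1}s_\la\}$ at $q=t$.

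The analogues of $V^\pm_\la$ for $\preceq$ are sums of spaces $V^\pm_\mu$, so Lemma~\ref{L:flags} and the proof of Theorem~\ref{T:main} apply to this basis. The $H_\la$ are thus joint eigenvectors of the $\sE_i$. Their joint eigenvalues are distinct, since $\sum_ie^{(i)}_\la$ determines $\la$ when $N$ is large. Consequently the invariant subspace $\Phi_u^{-1}V^-_\la$ is spanned by the $H_\mu$ which it contains. Each of these has $\mu\unlhd\la$, because $s_\mu$ occurs in $\Phi_uH_\mu$. Counting dimensions, we see that $H_\la$ is among them. In the same way $H_\la\in\Phi_{1/q}^{-1}V^+_\la$, so \eqref{E:H} holds for $\unlhd$.

Finally, the coefficient of $s_{(n)}[X^{(0)}]$ in $H_\la$ is its value at $p_d[X^{(j)}]=\delta_{j,0}$. At $q=t$ this becomes $\prod_js_{\la^{(j)}}(u^j,u^{j+r},u^{j+2r},\dotsc)\ne0$. Hence $H_\la$ can be normalized as required.

\end{document}
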